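\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\twocat}{2\mathrm{Cat}}
\newcommand{\mslice}{\twocat^+_{/\cC^\sharp}}
\newcommand{\Gray}{\mathrm{Gray}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
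\newcommand{\str}{\mathrm{str}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\sat}[1]{\overline{E}_{#1}}

\title[Cartesian 2-fibrations and strictification]{Cartesian 2-fibrations: the model structure and the limits of strictification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardomiano Martinez, Nickel, Sarazola, Teixeira, Toro Oquendo and Verdugo construct a model structure for cartesian 2-fibrations over a 2-category $\cC$. They also state that the Grothendieck construction identifies its homotopy theory with that of strict 2-functors $\cC^\coop\to\mathbf{2Cat}$. We give a short proof of the first result in full generality. The second is false as stated, and we give a finite counterexample. In its place we prove that the Grothendieck construction on strict 2-functors is always homotopically fully faithful, that it is an equivalence when $\cC$ is a category or a 2-groupoid, and that it is an equivalence for every $\cC$ once $\mathbf{2Cat}$ is replaced by $\Gray$.
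\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's correspondence between fibred and indexed categories comes with a strictification theorem: every fibration is equivalent to a split one, so pseudofunctors into $\mathrm{Cat}$ may be traded for functors. Following Lurie's use of markings \cite{HTT}, Moser and Sarazola \cite{MS} expressed this as a Quillen equivalence. One dimension higher, Buckley \cite{Buckley}, building on work of Hermida and Bakovi\'c, showed that split 2-fibrations over $\cC$ correspond to strict 2-functors from $\cC^\coop$ to the 2-category $\mathbf{2Cat}$ of 2-categories, 2-functors and 2-natural transformations. General 2-fibrations correspond instead to trihomomorphisms.

Whether strictification survives in this dimension is the subject of the recent paper \cite{B+}, which has two main results. The first is the following.

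\begin{theoremA}\label{A}
For every small 2-category $\cC$, the category $\mslice$ of marked 2-categories over $\cC$ has a combinatorial model structure in which
\begin{itemize}
\item the cofibrations are the maps whose underlying 2-functor is a cofibration,
\item the fibrant objects are the cart-marked 2-fibrations, and
\item a map between fibrant objects is a weak equivalence exactly when it is a biequivalence, and a fibration exactly when it is an equifibration.
\end{itemize}
\end{theoremA}

The proof in \cite{B+} checks the hypotheses of the existence theorem of \cite{GMSV}. This takes a case analysis of ten anodyne maps, a study of pushouts and quotients of fibrant objects, and an explicit path object together with a computation of its cartesian cells. Our proof rests on two observations. A biequivalence identifies the suitably closed markings on its source and target, so Lack's model structure lifts to marked 2-categories for formal reasons. The pasting lemma for bipullbacks then identifies the fibrant objects of a Bousfield localization of this lift.

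The second main result of \cite{B+} says that the marked Grothendieck construction
\[\Gr\colon 2\mathrm{Fun}[\cC^\coop,\mathbf{2Cat}]\longrightarrow\mslice\]
induces an equivalence of homotopy categories, and of underlying $(\infty,1)$-categories, for every $\cC$. We do not prove it at that strength, because it is false.

\begin{theoremA}\label{B}
There is a finite 2-category $\cC$, with three objects and one non-identity 2-cell, and a finite 2-fibration over $\cC$ that is not weakly equivalent to $\Gr F$ for any strict 2-functor $F\colon\cC^\coop\to\mathbf{2Cat}$.
\end{theoremA}

In a general 2-fibration, a 2-cell of the base acts on the fibres by a pseudonatural transformation, and the example shows that its naturality constraints cannot always be removed. They are the only obstruction. Let $\Gray$ be the Gray-category of 2-categories, 2-functors, pseudonatural transformations and modifications.

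\begin{theoremA}\label{C}
For every small 2-category $\cC$, the marked Grothendieck construction, defined on Gray-functors $\cC^\coop\to\Gray$ and their strict transformations, induces an equivalence of homotopy categories and of underlying $(\infty,1)$-categories with $\mslice$. Here the weak equivalences of Gray-functors are the levelwise biequivalences.
\end{theoremA}

For the original functor, only essential surjectivity fails.

\begin{theoremA}\label{D}
For every small 2-category $\cC$, the functor $\Gr\colon 2\mathrm{Fun}[\cC^\coop,\mathbf{2Cat}]\to\mslice$ is fully faithful on homotopy categories and on underlying $(\infty,1)$-categories. It is an equivalence on both if $\cC$ is a category or a 2-groupoid.
\end{theoremA}

We use no result of \cite{B+}, but several of our ingredients come from there: the definition of a marked 2-category, the fibrewise test for biequivalences, the oplax slice with its unit map, and the attachment of inverses by pushouts. Our lifting conditions are adapted from the anodyne maps of \cite{B+,MS}. A model structure on marked objects followed by a Bousfield localization also appears in work of Henry and Loubaton on strict $\infty$-categories \cite{HL}. Recovering the fibres of a fibration from its slices is a classical idea; see \cite{GHN,AHM} for higher-categorical treatments of free fibrations.

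The failure of strict interchange behind Theorem~\ref{B} is the phenomenon that leads to Gray-categories in the coherence theorem for tricategories \cite{GPS}. Buhn\'e \cite{Buhne} proved that locally strict trihomomorphisms into $\Gray$ are biequivalent to Gray-functors. Together with Buckley's triequivalence, this makes Theorem~\ref{C} the expected correction, although our proof uses neither result.

\section{Preliminaries}

This section fixes notation and states the results that we take from the literature.

\subsection{Notation and terminology}

Composition of morphisms is written by juxtaposition, vertical composition by $\circ$, and whiskering by $\cdot$. A \emph{cell} is a morphism or a 2-cell. We write $\mathbb I$ for the walking isomorphism, $E_{\mathrm{adj}}$ for the walking adjoint equivalence, and $\Sigma K$ for the 2-category with two objects and with the category $K$ as its only non-trivial hom-category. In a \emph{2-groupoid}, all morphisms are equivalences and all 2-cells are invertible.

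The Gray tensor product $\otimes$ makes $\twocat$ symmetric monoidal closed \cite[Theorem 3.16]{Gurski}. Its internal hom $\Ps(K,Z)$ consists of 2-functors, pseudonatural transformations and modifications.

\subsection{2-fibrations}

\begin{defn}[\cite{Buckley}]
Let $P\colon\cP\to\cC$ be a 2-functor. A 2-cell of $\cP$ is \emph{cartesian} if it is a cartesian morphism for the relevant functor on hom-categories. A morphism $f\colon x\to y$ is \emph{cartesian} if, for every object $z$, the square
\begin{equation}\label{square}
\begin{tikzcd}
\cP(z,x)\ar[r,"f_*"]\ar[d] & \cP(z,y)\ar[d]\\
\cC(Pz,Px)\ar[r,"(Pf)_*"] & \cC(Pz,Py)
\end{tikzcd}
\end{equation}
is a bipullback, that is, the comparison functor from $\cP(z,x)$ to the iso-comma category is an equivalence. We call $P$ a \emph{2-fibration} if every morphism ending at $Py$ has a cartesian lift ending at $y$, every 2-cell ending at $Pu$ has a cartesian lift ending at $u$, and cartesian 2-cells are closed under whiskering.
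\end{defn}

The agreement with the elementary definition of cartesian morphisms is \cite[Proposition 3.1.2]{Buckley}. When the vertical functors in \eqref{square} are isofibrations, the strict pullback may replace the iso-comma category. We write $\cP_c$ for the strict fibre over $c$ and use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Cartesian morphisms contain the equivalences and are closed under composition and isomorphism. If $g$ and $gf$ are cartesian, so is $f$. A cartesian morphism over an equivalence is an equivalence.
\item Cartesian morphisms $m,m'$ with the same target and the same image in $\cC$ satisfy $m\cong m'e$ for some equivalence $e$.
\item If $P$ is a 2-fibration, $\chi\colon y'\to y$ is cartesian over $r\colon c\to d$, and $x\in\cP_c$, then $\chi_*$ is an equivalence from $\cP_c(x,y')$ to the fibre of $\cP(x,y)\to\cC(c,d)$ over $r$. In particular, a cartesian morphism over $\id_c$ is an equivalence in $\cP_c$.
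\end{enumerate}
The first two are in \cite[Section 3.1]{Buckley}, and their familiar 1-categorical versions apply to cartesian 2-cells. The third follows by taking fibres in \eqref{square}.

\subsection{Model structures}

An \emph{equifibration} is a 2-functor that lifts equivalences with prescribed target and is locally an isofibration. By (F1), every 2-fibration is an equifibration.

\begin{thm}[Lack \cite{Lack02,Lack04}]\label{lack}
The biequivalences and equifibrations are the weak equivalences and fibrations of a combinatorial, left proper model structure on $\twocat$. Its trivial fibrations are the 2-functors that are surjective on objects, full on morphisms, and locally fully faithful.
\end{thm}

Left properness is part of \cite[Theorem 6.3]{Lack02}. The description of the trivial fibrations shows that a 2-functor is a cofibration whenever its underlying functor freely adjoins a set of objects and morphisms, possibly empty.

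\begin{thm}[{\cite[Theorem 4.7]{Barwick}, \cite[3.2.13 and 3.3.16]{Hirschhorn}}]\label{bousfield}
Let $\cM$ be a left proper combinatorial model category and $J$ a set of maps. The left Bousfield localization $L_J\cM$ exists and is combinatorial. It has the cofibrations of $\cM$, its fibrant objects are the $J$-local fibrant objects of $\cM$, and between these it has the same weak equivalences and fibrations as $\cM$.
\end{thm}

A functor between categories with weak equivalences is a \emph{homotopy equivalence} if it preserves weak equivalences and has an inverse, up to natural zigzags of weak equivalences, that does too. It then induces equivalences of homotopy categories and of underlying $(\infty,1)$-categories. An example is the inclusion of the fibrant objects in a combinatorial model category.

\begin{lem}\label{fibrewise}
Let $H\colon\cP\to\cQ$ be a 2-functor over $\cC$ between 2-fibrations that preserves cartesian cells. Then $H$ is a biequivalence if and only if every $H_c\colon\cP_c\to\cQ_c$ is one.
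\end{lem}

\begin{proof}
Pullback along $[0]\to\cC$ is right Quillen, so it preserves biequivalences between equifibrations. Conversely, suppose that all $H_c$ are biequivalences. Then $H$ is surjective on objects up to equivalence. Each functor $\cP(x,y)\to\cQ(Hx,Hy)$ is a cartesian functor between fibrations over $\cC(Px,Py)$, so it is an equivalence if it is one on fibres. By (F3), applied to a cartesian lift of $r$ and to its image under $H$, the functor on fibres over $r$ is equivalent to a hom-functor of $H_{Px}$.
\end{proof}

\section{Model structure for cartesian 2-fibrations}

In this section we prove Theorem~\ref{A}. We first lift Lack's model structure to marked 2-categories, and then localize its slice over $\cC$.

\begin{defn}
A \emph{marking} $E_X$ of a 2-category $X$ consists of a set of morphisms that contains the identities and is closed under composition, and a set of 2-cells that contains the invertible ones and is closed under vertical composition. Marked 2-categories and 2-functors preserving the markings form a category $\twocat^+$. We write $X^\flat$ and $X^\sharp$ for the least and greatest markings, and $X^\natural$ for the marking by equivalences and invertible 2-cells. A \emph{cart-marked 2-fibration} is a 2-fibration $\cP\to\cC^\sharp$ whose marked cells are exactly the cartesian ones.
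\end{defn}

The category $\twocat^+$ is essentially algebraic, hence locally presentable. Its colimits are those of $\twocat$, with the marking generated by the images of the given ones.

\subsection{Saturated markings}

A marking is \emph{saturated} if its morphisms contain the equivalences and are closed under isomorphism, and its 2-cells are closed under whiskering. Let $\sat X$ be the least saturated marking containing $E_X$. For a 2-functor $F$, the preimage map $F^{-1}$ on saturated markings has a left adjoint $F_!$, which saturates the image.

\begin{lem}\label{transport}
If $F$ is a biequivalence, then $F^{-1}$ and $F_!$ are inverse bijections.
\end{lem}

\begin{proof}
Saturated markings pull back along pseudofunctors as well. Suppose that a pseudofunctor $H$ is pseudonaturally equivalent to an identity. Then a cell and its image under $H$ are obtained from each other by composing with equivalences and invertible 2-cells, so $H^{-1}$ fixes every saturated marking. Applying this to the two composites of $F$ with a pseudo-inverse shows that $F^{-1}$ is an order isomorphism. Its left adjoint is therefore its inverse.
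\end{proof}

\begin{prop}\label{aux}
There is a left proper combinatorial model structure on $\twocat^+$ in which $F\colon X\to Y$ is
\begin{itemize}
\item a cofibration if it is a cofibration in $\twocat$,
\item a weak equivalence if it is a biequivalence and $F_!\sat X=\sat Y$,
\item a fibration if it is an equifibration and $E_X=\sat X\cap F^{-1}E_Y$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{transport}, the weak equivalences satisfy 2-out-of-3, and their second condition can be written $F^{-1}\sat Y=\sat X$. The three classes are then visibly closed under retracts. The trivial fibrations are the underlying trivial fibrations with $E_X=F^{-1}E_Y$. Indeed, the definitions give this equation; conversely, such a map is surjective on cells, so $F(E_X)=E_Y$ and $F_!\sat X=\sat Y$.

Consider a square from a cofibration $I\colon A\to B$ to a fibration $F\colon X\to Y$, one of which is trivial. There is a lift $H\colon B\to X$ in $\twocat$, and $H(E_B)\subseteq F^{-1}E_Y$. If $F$ is trivial, this says that $H$ preserves markings. If $I$ is trivial, then also $H(E_B)\subseteq H(I_!\sat A)\subseteq\sat X$, with the same conclusion.

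To factor a map $X\to Y$, first factor it in $\twocat$ as $X\xrightarrow{I}Z\xrightarrow{R}Y$. If $R$ is a trivial fibration, give $Z$ the marking $R^{-1}E_Y$. If $I$ is a trivial cofibration, give $Z$ the marking $I_!\sat X\cap R^{-1}E_Y$. This marking contains $I(E_X)$, so its saturation is $I_!\sat X$. Thus $I$ is a weak equivalence and $R$ is a fibration.

For left properness, let $W'\colon A'\to B'$ be the pushout of a weak equivalence $A\to B$ along a cofibration $A\to A'$. It is a biequivalence by Theorem~\ref{lack}. The marking $\sat{B'}$ is generated by the images of $\sat{A'}$ and $\sat B$, and $\sat B$ is generated by the image of $\sat A$. Hence $\sat{B'}=W'_!\sat{A'}$.

Finally, the trivial fibrations are detected by Lack's generating cofibrations, minimally marked, together with $[1]^\flat\to[1]^\sharp$ and the map that marks the 2-cell of $\Sigma[1]$. Any cell of $\sat X$ already lies in the saturation of a countable marked sub-2-category. So the fibrations are detected by Lack's generating trivial cofibrations, minimally marked, together with the maps $(A,E)\to(A,E')$ for $A$ countable and $E\subseteq E'\subseteq\overline E$.
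\end{proof}

\subsection{Recognizing local objects}

The next lemma is a standard kind of argument. It takes the place of an explicit path object.

\begin{lem}\label{recognition}
Let $J$ be a set of cofibrations between cofibrant objects in a left proper combinatorial model category $\cM$. Call an object \emph{$J$-fibrant} if it is fibrant and has the right lifting property against $J$. Suppose that every fibration between $J$-fibrant objects has the right lifting property against $J$. Then the fibrant objects of $L_J\cM$ are the $J$-fibrant objects.
\end{lem}

\begin{proof}
The maps in $J$ are trivial cofibrations in $L_J\cM$, so its fibrant objects are $J$-fibrant.

A fibrant object $X$ lifts against a map $A\to B$ of $J$ if and only if $[B,X]\to[A,X]$ is surjective on homotopy classes. So $J$-fibrancy is invariant under weak equivalences of fibrant objects. Now let $X$ be $J$-fibrant, and let $X_\bullet$ be a Reedy fibrant replacement of the constant simplicial object at $X$. Each $X_n$ is $J$-fibrant. We claim that the fibration $X_n\to M_nX$ to the matching object lifts against $J$. The map $M_nX\to *$ is a finite composite of pullbacks of the maps $X_k\to M_kX$ with $k<n$. By induction $M_nX$ is $J$-fibrant, and the hypothesis gives the claim. The claim says that the map of homotopy function complexes $\cM(B,X_\bullet)\to\cM(A,X_\bullet)$ is a trivial Kan fibration. Hence $X$ is $J$-local.
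\end{proof}

\subsection{Lifting conditions}

\begin{defn}
Each item below defines a map $A\to B$ in $\twocat^+$, where $A$ is freely generated by the given data and $B$ is obtained by adjoining the remaining data.
\begin{enumerate}[label=$(j_{\arabic*})$]
\item Given an object $y$, adjoin an object $x$ and a marked morphism $x\to y$.
\item Given a morphism $u$, adjoin a morphism $v$ and a marked 2-cell $v\Rightarrow u$.
\item Given a marked 2-cell $\sigma\colon v\Rightarrow u$ and a 2-cell $\tau\colon w\Rightarrow u$, adjoin $\rho\colon w\Rightarrow v$ with $\sigma\circ\rho=\tau$.
\item Given a marked morphism $f\colon x\to y$, morphisms $h,h'\colon z\to x$ and a 2-cell $\tau\colon fh\Rightarrow fh'$, adjoin $\rho\colon h\Rightarrow h'$ with $f\cdot\rho=\tau$.
\item Given a marked morphism $f\colon x\to y$ and a morphism $g\colon z\to y$, adjoin $h\colon z\to x$ and an invertible 2-cell $fh\Rightarrow g$.
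\end{enumerate}
Let $J$ consist of these maps and the codiagonals $B\sqcup_AB\to B$ of $j_3$ and $j_4$, taken over $\cC^\sharp$ in all possible ways.
\end{defn}

The underlying categories here are free on graphs, and the underlying functors only adjoin generators. So $J$ consists of cofibrations between cofibrant objects.

\begin{lem}\label{lifting}
A map $F\colon X\to Y$ in $\mslice$ that is an equifibration lifts against $J$ if and only if
\begin{enumerate}[label=\upshape(\alph*)]
\item every marked cell of $Y$ has a marked lift with any prescribed lift of its target, and
\item every marked cell of $X$ is $F$-cartesian.
\end{enumerate}
\end{lem}

\begin{proof}
Lifting against $j_1$ and $j_2$ is (a). Lifting against $j_3$ and its codiagonal is (b) for 2-cells. Let $f$ be a marked morphism, and consider the comparison functor of the square \eqref{square} for $F$. Lifting against $j_4$ and its codiagonal says that this functor is fully faithful. Lifting against $j_5$ says that every object $(g,k,(Ff)k\cong Fg)$ of the iso-comma category is isomorphic to the image of some $h$, by an isomorphism whose component $k\cong Fh$ is an identity. This is the same as essential surjectivity: since $F$ is locally an isofibration, any component $k\cong Fh$ lifts to an isomorphism $h'\cong h$, and we may replace $h$ by $h'$.
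\end{proof}

\subsection{The model structure on $\mslice$}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cM$ be the slice over $\cC^\sharp$ of the model category of Proposition~\ref{aux}. It is left proper and combinatorial. Its fibrant objects are the equifibrations $\cP\to\cC$ with saturated marking, and the fibrations between them are the equifibrations.

\emph{The $J$-fibrant objects are the cart-marked 2-fibrations.} A cart-marked 2-fibration is an equifibration, its marking is saturated, and it satisfies (a) and (b) by definition. Conversely, let $P$ be $J$-fibrant. By Lemma~\ref{lifting}, the cells of $\cC$ have marked lifts, and marked cells are cartesian. By (F2), any cartesian cell differs from a marked lift of its image by an equivalence and an invertible 2-cell, so it is marked by saturation. Saturation also gives closure of the cartesian 2-cells under whiskering.

\emph{An equifibration $F\colon\cP\to\cQ$ between cart-marked 2-fibrations $P$ and $Q$ lifts against $J$.} If a cell of $\cP$ is marked, then it is $P$-cartesian and its image is $Q$-cartesian. By the pasting lemma for bipullbacks (for 2-cells, pullbacks), it is $F$-cartesian. This is (b). For (a), let $m\colon y\to Fx$ be marked, and let $f$ be a cartesian lift of $Qm$ ending at $x$. By (F2), $m\cong(Ff)e$ for an equivalence $e$. Lift $e$ to an equivalence $\hat e$, and then lift the isomorphism. This gives a lift of $m$ that is isomorphic to $f\hat e$, hence marked. Similarly, a marked 2-cell of $\cQ$ has the form $F\sigma\circ\iota$ with $\sigma$ cartesian and $\iota$ invertible, and we lift $\iota$.

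By Lemma~\ref{recognition} and Theorem~\ref{bousfield}, $L_J\cM$ has the required cofibrations, fibrant objects, and fibrations between fibrant objects. A biequivalence over $\cC$ reflects cartesian cells, because it is an equivalence on hom-categories. So the weak equivalences of $\cM$ between cart-marked 2-fibrations are exactly the biequivalences.
\end{proof}

A model structure is determined by its cofibrations and fibrant objects \cite[Proposition E.1.10]{Joyal}, so this is the model structure of \cite{B+}. We write $\Fib$ for its full subcategory of fibrant objects. From now on $\twocat^+$ carries the model structure of Theorem~\ref{A} for $\cC=[0]$, whose fibrant objects are those of the form $Z^\natural$.

\section{The marked Grothendieck construction}

We now define the Grothendieck construction for Gray-functors, which include the strict 2-functors, and then prove Theorem~\ref{B}.

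\subsection{Diagrams and their Grothendieck construction}

Regard $\cC^\coop$ as a Gray-category with only identity 3-cells. Let $\cD$ be the category of Gray-functors $\cC^\coop\to\Gray$ and Gray-natural transformations, and call its objects \emph{diagrams}. A diagram $F$ consists of 2-categories $Fc$, 2-functors $r^*\colon Fd\to Fc$ for $r\colon c\to d$, and pseudonatural transformations $\alpha^*\colon s^*\Rightarrow r^*$ for $\alpha\colon r\Rightarrow s$. We write
\[\alpha^*_x\colon s^*x\to r^*x\qquad\text{and}\qquad\alpha^*_v\colon(r^*v)\,\alpha^*_x\Rightarrow\alpha^*_y\,(s^*v)\]
for the component at $x$ and the invertible constraint at $v\colon x\to y$. There are two axioms.
\begin{enumerate}[label=(G\arabic*)]
\item Identities, composition of morphisms, vertical composition and whiskering are preserved strictly.
\item The constraint $\alpha^*_v$ is an identity when $v=\beta^*_z$ for a 2-cell $\beta$ horizontally composable with $\alpha$.
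\end{enumerate}
A map of diagrams is a family of 2-functors commuting strictly with this structure. It is a weak equivalence if it is levelwise a biequivalence.

A diagram is \emph{strict} if all its constraints are identities. The strict diagrams form the full subcategory $\cD^\str=2\mathrm{Fun}[\cC^\coop,\mathbf{2Cat}]$, and its weak equivalences are those of the projective model structure used in \cite{B+}.

\begin{constr}\label{GC}
For a diagram $F$, the objects of $\Gr F$ are pairs $(c,x)$ with $x\in Fc$. A morphism $(c,x)\to(d,y)$ is a pair $(r,v)$ with $r\colon c\to d$ and $v\colon x\to r^*y$. A 2-cell $(r,v)\Rightarrow(s,v')$ is a pair $(\alpha,\sigma)$ with $\alpha\colon r\Rightarrow s$ and $\sigma\colon v\Rightarrow\alpha^*_yv'$. Composition and whiskering are given by
\begin{align*}
(t,w)(r,v)&=(tr,\,(r^*w)v), &
(\alpha',\sigma')\circ(\alpha,\sigma)&=(\alpha'\circ\alpha,\,(\alpha^*_y\cdot\sigma')\circ\sigma),\\
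(\beta,\tau)\cdot(r,v)&=(\beta\cdot r,\,r^*\tau\cdot v), &
(t,w)\cdot(\alpha,\sigma)&=(t\cdot\alpha,\,(\alpha^*_w\cdot v')\circ(r^*w\cdot\sigma)).
\end{align*}
We mark $(r,v)$ if $v$ is an equivalence, and $(\alpha,\sigma)$ if $\sigma$ is invertible.
\end{constr}

This is Buckley's construction \cite[Construction 3.3.3]{Buckley} in a case where the associators and unitors are identities. For strict $F$ it is the marked Grothendieck construction of \cite{B+}.

\begin{prop}\label{GCfib}
Construction~\ref{GC} defines a functor $\Gr\colon\cD\to\Fib$ that preserves and reflects weak equivalences. The fibre of $\Gr F$ over $c$ is $Fc$.
\end{prop}

\begin{proof}
The compositions are associative and unital, and the whiskerings are functorial and associative, by (G1) and the compatibility of constraints with composites and identities. For $(\alpha,\sigma)$ as above and $(\beta,\tau)\colon(t,w)\Rightarrow(t',w')$ with $w\colon y\to t^*z$, the interchange law reduces to
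\[(r^*\beta^*_z\cdot\alpha^*_{w'})\circ(r^*\tau\cdot\alpha^*_y)=(\alpha^*_{t^*z}\cdot s^*\tau)\circ\alpha^*_w.\]
By (G2), the first factor is the constraint of $\alpha^*$ at $\beta^*_zw'$, so this is naturality of the constraints in $\tau$. Hence $\Gr F$ is a 2-category over $\cC$, with fibres $Fc$.

Each hom-category is the ordinary Grothendieck construction of $r\mapsto Fc(x,r^*y)$. So the projection is locally a fibration, and $(\alpha,\sigma)$ is cartesian exactly when $\sigma$ is invertible. The formulas show that whiskering preserves this condition. They also show that \eqref{square} is a strict pullback for $(r,\id)\colon(c,r^*y)\to(d,y)$, so this morphism is cartesian. Since $(r,v)=(r,\id)(\id,v)$, facts (F1) and (F3) show that $(r,v)$ is cartesian exactly when $v$ is an equivalence. Thus $\Gr F\in\Fib$. Maps of diagrams act on second coordinates, and the claim about weak equivalences is Lemma~\ref{fibrewise}.
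\end{proof}

\subsection{A 2-fibration with no strict model}

\begin{lem}\label{obstruction}
Let $F$ be strict. Let $m,m'$ be parallel morphisms of $\Gr F$ with the same image in $\cC$, with $m$ cartesian, and let $\kappa\colon g\Rightarrow g$ be a 2-cell for which $m\cdot\kappa$ is defined. If $m\cdot\kappa$ is an identity, then so is $m'\cdot\kappa$.
\end{lem}

\begin{proof}
Write $m=(t,e)$, $m'=(t,e')$ and $\kappa=(\alpha,\sigma)$ with $\alpha\colon r\Rightarrow r$. As $e$ is an equivalence, $e'\cong ve$ for some $v$, and so $m'\cong(t,ve)$. As $F$ is strict,
\[m\cdot\kappa=(t\cdot\alpha,\,r^*e\cdot\sigma)\qquad\text{and}\qquad(t,ve)\cdot\kappa=(t\cdot\alpha,\,r^*v\cdot(r^*e\cdot\sigma)).\]
If the first is an identity, so is the second. By the interchange law, $m'\cdot\kappa$ is conjugate to the second.
\end{proof}

\begin{ex}\label{example}
Let $\cC$ have the underlying category $0\xrightarrow{f}1\xrightarrow{a}2$ and one non-identity 2-cell $k\colon f\Rightarrow f$, with $k\circ k=\id_f$. Necessarily $a\cdot k=\id_{af}$.

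Put $V_0=V_2=\mathbb Z/2$ and $V_1=(\mathbb Z/2)^2$. Let $\iota_j\colon V_0\to V_j$ be the identity for $j=0,2$, and let $\iota_1(t)=(t,0)$. Define linear maps
\[u\colon V_1\to V_1,\quad u(t,s)=(t+s,s),\qquad\qquad p\colon V_1\to V_2,\quad p(t,s)=t.\]
The 2-category $\cP$ has objects $x_0,x_1,x_2$ and the following non-empty hom-categories.
\begin{itemize}
\item The categories $\cP(x_1,x_1)=\{\id,u\}$, $\cP(x_1,x_2)=\{p,pu\}$ and $\cP(x_2,x_2)=\{\id\}$ are discrete, and their objects compose as linear maps.
\item For each $j$, the category $\cP(x_0,x_j)$ has one object $g_j$, whose endomorphisms form the group $V_j$. Here $g_0=\id$.
\end{itemize}
A linear map $\ell$ in the first list whiskers a 2-cell $\kappa$ to $\ell(\kappa)$. The horizontal composite of $\kappa\in V_j$ with $t\in V_0$ is $\kappa+\iota_j(t)$. These operations are associative because $u\iota_1=\iota_1$ and $p\iota_1=\iota_2$.

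Define $P\colon\cP\to\cC$ by $Px_j=j$, sending $(t,s)\in V_1$ to $k^s$ and all other 2-cells to identities. This is a 2-functor because $u$ and addition of $\iota_1(t)$ preserve $s$. It is locally a fibration, and all 2-cells are invertible, hence cartesian.

The square \eqref{square} is a strict pullback for both $g_1$ and $p$. For $g_1$, this says that $\iota_1$ identifies $V_0$ with the kernel of $(t,s)\mapsto s$. For $p$, it says that $\{\id,u\}\to\{p,pu\}$ is bijective (the case $z=x_1$), and that $(t,s)\mapsto(p(t,s),s)$ is bijective (the case $z=x_0$). The remaining cases involve only empty categories. Since $u$ is invertible, every morphism of $\cP$ is cartesian. Thus $P\colon\cP^\sharp\to\cC^\sharp$ is a cart-marked 2-fibration.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{B}]
In Example~\ref{example}, the morphisms $p$ and $pu$ are parallel and cartesian over $a$. For $\kappa=(0,1)\colon g_1\Rightarrow g_1$ we have
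\[p\cdot\kappa=\id\qquad\text{and}\qquad pu\cdot\kappa\neq\id.\]
Suppose that $P$ is isomorphic in the homotopy category to $\Gr F$, with $F$ strict. Choose a trivial fibration $\cP'\to\cP^\sharp$ with $\cP'$ cofibrant. Since $\Gr F$ is fibrant, there is a weak equivalence $H\colon\cP'\to\Gr F$, and it is a biequivalence because $\cP'$ is also fibrant. Lift the three objects, the morphisms $g_1,p,pu$, and the 2-cell $\kappa$ to $\cP'$, and apply $H$. Both 2-functors are locally faithful, the first reflects markings, and $H$ preserves them. So the displayed relations hold for the resulting cells of $\Gr F$, contradicting Lemma~\ref{obstruction}.
\end{proof}

\begin{rmk}
The argument of \cite[Section 5.4]{B+} asserts without proof that its unit map is locally faithful, and this is the step that fails. The 2-cells in the fibres of its target are 2-cells of the localization of $\cP$ at all marked cells. In the example, $p$ becomes an equivalence in that localization, so $\kappa$ becomes an identity. Hence so does $pu\cdot\kappa=g_2\cdot t$, where $t$ is the non-identity 2-cell of $\cP_0$. As $g_2$ also becomes an equivalence, $t$ becomes an identity.
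\end{rmk}

\section{Equivalence on homotopy categories}

In this final section we prove Theorems~\ref{C} and~\ref{D}. We first assemble the slices of a 2-fibration into a strict diagram of marked 2-categories. We then invert the marked cells in each slice separately, which produces a diagram that need not be strict.

A \emph{marked diagram} is a diagram $X$ with a marking on each $Xc$ that is preserved by the 2-functors $r^*$. Weak equivalences of marked diagrams are defined levelwise in $\twocat^+$.

\subsection{Slice 2-categories}

\begin{constr}
Let $P\colon\cP\to\cC$ be in $\Fib$. The objects of $c\downarrow P$ are pairs $(x,f\colon c\to Px)$. A morphism $(x,f)\to(y,g)$ is a pair $(u\colon x\to y,\ \varphi\colon g\Rightarrow(Pu)f)$. A 2-cell $(u,\varphi)\Rightarrow(u',\varphi')$ is a 2-cell $\sigma\colon u\Rightarrow u'$ with $(P\sigma\cdot f)\circ\varphi=\varphi'$. Composition is by pasting. We mark $(u,\varphi)$ if $u$ is cartesian and $\varphi$ is invertible, and we mark $\sigma$ if it is cartesian.

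Precomposition with $r$, and the components $\alpha^*_{(x,f)}=(\id_x,f\cdot\alpha)$, make $c\mapsto c\downarrow P$ into a strict marked diagram $LP$, functorially in $P$.
\end{constr}

To compare $c\downarrow P$ with the fibre, choose for each object $(x,f)$ a cartesian lift $\chi_f\colon f^*x\to x$ of $f$, taking the identity when $f=\id_c$.

\begin{constr}\label{T}
The 2-category $T_c$ has the same objects as $c\downarrow P$. A morphism $(x,f)\to(y,g)$ is a triple $(u,v,\tau)$ consisting of $u\colon x\to y$ in $\cP$, $v\colon f^*x\to g^*y$ in $\cP_c$, and a cartesian 2-cell $\tau\colon\chi_gv\Rightarrow u\chi_f$. Triples compose by pasting. A 2-cell $(u,v,\tau)\Rightarrow(u',v',\tau')$ is a pair of 2-cells $\sigma\colon u\Rightarrow u'$ in $\cP$ and $\rho\colon v\Rightarrow v'$ in $\cP_c$ with
\begin{equation}\label{Tcell}
(\sigma\cdot\chi_f)\circ\tau=\tau'\circ(\chi_g\cdot\rho).
\end{equation}
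There are 2-functors
\[c\downarrow P\xleftarrow{\ \pi\ }T_c\xrightarrow{\ \varepsilon\ }\cP_c,\qquad\pi(u,v,\tau)=(u,P\tau),\qquad\varepsilon(u,v,\tau)=v.\]
We mark a cell of $T_c$ if its image under $\pi$ is marked.
\end{constr}

\begin{prop}\label{slice}
The map $\pi$ is a trivial fibration in $\twocat^+$. The map $\varepsilon\colon T_c\to\cP_c^\natural$ and the inclusion $i\colon\cP_c^\natural\to c\downarrow P$, $x\mapsto(x,\id_c)$, are weak equivalences.
\end{prop}

\begin{proof}
Given $(u,\varphi)$, choose a cartesian lift $w\Rightarrow u\chi_f$ of $\varphi$. By (F3), $w$ is isomorphic over $\id_g$ to some $\chi_gv$, so $\pi$ is full on morphisms. Given a 2-cell $\sigma\colon(u,P\tau)\Rightarrow(u',P\tau')$, the left side of \eqref{Tcell} factors uniquely through the cartesian 2-cell $\tau'$ by a 2-cell over $\id_g$. By (F3), this factor is $\chi_g\cdot\rho$ for a unique $\rho$. Hence $\pi$ is a trivial fibration.

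Next, $\varepsilon$ preserves markings. If $u$ is cartesian and $P\tau$ is invertible, then $\tau$ is invertible, so $v$ is cartesian by (F1) and is an equivalence by (F3). If $\sigma$ is cartesian, then \eqref{Tcell} shows that $\chi_g\cdot\rho$ is cartesian over an identity, so $\rho$ is invertible by (F3).

Define $\zeta\colon\cP_c^\natural\to T_c$ by $x\mapsto(x,\id_c)$, $v\mapsto(v,v,\id)$ and $\rho\mapsto(\rho,\rho)$. Then $\varepsilon\zeta=\id$ and $\pi\zeta=i$, so it suffices to show that $\zeta\varepsilon$ is the identity in the homotopy category. There is a lax transformation $\zeta\varepsilon\Rightarrow\id$ whose component at $(x,f)$ is $(\chi_f,\id,\id)$ and whose constraint at $(u,v,\tau)$ is
\[(\tau,\id)\colon(\chi_gv,v,\id)\Rightarrow(u\chi_f,v,\tau).\]
Its naturality in 2-cells is \eqref{Tcell}, and its compatibility with composites is the definition of pasting. All its components and constraints are marked.

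Let $\ell\colon T_c\to Z^\natural$ be a fibrant replacement. Applying $\ell$ turns this transformation into a pseudonatural equivalence $\ell\zeta\varepsilon\simeq\ell$. This is a map $T_c\to(Z^\simeq)^\natural$, where $Z^\simeq$ is the 2-category of equivalences in $Z$ and pseudo-commutative squares. The two projections $Z^\simeq\to Z$ are biequivalences with a common section, so they agree in the homotopy category. Hence $\ell\zeta\varepsilon=\ell$ there, and $\ell$ is invertible.
\end{proof}

For a Grothendieck construction, this comparison is natural in $c$.

\begin{prop}\label{span}
Let $F$ be a diagram, and apply Construction~\ref{T} to $\Gr F$ with the lifts $\chi_f=(f,\id)$. The $T_c$ form a marked diagram $TF$, and $\pi$ and $\varepsilon$ are weak equivalences of marked diagrams
\[L\Gr F\longleftarrow TF\longrightarrow F^\natural,\]
natural in $F$. If $F$ is strict, then $\pi$ has a section, natural in $F$.
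\end{prop}

\begin{proof}
For $\alpha\colon r\Rightarrow s$, consider the cartesian 2-cell $\chi_\alpha=(\alpha,\id)\colon\chi_r\alpha^*_x\Rightarrow\chi_s$. For a morphism $v$ and a 2-cell $\rho$ in a fibre, the formulas of Construction~\ref{GC} give
\begin{equation}\label{chi}
\begin{gathered}
\chi_f\chi_r=\chi_{fr},\qquad v\chi_r=\chi_r(r^*v),\qquad\rho\cdot\chi_r=\chi_r\cdot r^*\rho,\\
v\cdot\chi_\alpha=(\chi_\alpha\cdot s^*v)\circ(\chi_r\cdot\alpha^*_v).
\end{gathered}
\end{equation}
Both sides of the last equation are $(\alpha,\alpha^*_v)$. By the first line, the rules
\[r^*(x,f)=(x,fr),\qquad r^*(u,v,\tau)=(u,r^*v,\tau\cdot\chi_r),\qquad r^*(\sigma,\rho)=(\sigma,r^*\rho)\]
define marked 2-functors, strictly functorial in $r$. Define the component of $\alpha^*$ at $(x,f)$ and its constraint at $(u,v,\tau)\colon(x,f)\to(y,g)$ to be
\[(\id_x,\ \alpha^*_{f^*x},\ \chi_f\cdot\chi_\alpha)\qquad\text{and}\qquad(\id_u,\ \alpha^*_v).\]
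For the constraint, condition \eqref{Tcell} reads
\[(u\chi_f\cdot\chi_\alpha)\circ(\tau\cdot\chi_r\alpha^*_{f^*x})=(\tau\cdot\chi_s)\circ(\chi_g\cdot\chi_\alpha\cdot s^*v)\circ(\chi_g\chi_r\cdot\alpha^*_v).\]
By \eqref{chi}, the right side is $(\tau\cdot\chi_s)\circ(\chi_gv\cdot\chi_\alpha)$, so this is the interchange law for $\tau$ and $\chi_\alpha$. All these data are compatible with $\pi$ and $\varepsilon$.

It remains to check the axioms of a diagram. Call $(u,v,\tau)$ \emph{normal} if $\tau$ has the form $(\varphi,\id)$. Every morphism of $c\downarrow\Gr F$ has exactly one normal lift along $\pi$. The components of $\alpha^*$ are normal with $u=\id$, and such morphisms are closed under composition and under the $r^*$. So the required equations between components follow from those in $L\Gr F$. The required equations between 2-cells follow from those in $L\Gr F$ as well, since $\pi$ is locally faithful. Thus $TF$ is a marked diagram. Maps of diagrams preserve the chosen lifts, which gives naturality, and Proposition~\ref{slice} gives the weak equivalences.

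If $F$ is strict, then whiskering on either side preserves 2-cells of the form $(\varphi,\id)$. All normal morphisms are then closed under composition and under the $r^*$, and taking normal lifts defines the section.
\end{proof}

\subsection{Localization of diagrams}

Colimits in $\cD$ are computed levelwise, and evaluation at $c$ has the left adjoint $A\mapsto\cC(-,c)^\op\otimes A$. Both are general facts about enriched functor categories \cite{Kelly}.

\begin{constr}
Let $X$ be a marked diagram. Each marked morphism of $Xc$ is a 2-functor $[1]\to Xc$, and each marked 2-cell is a 2-functor $\Sigma[1]\to Xc$. Let $\lambda\colon X\to\Lambda X$ be the pushout in $\cD$ that attaches, for all $c$ and all these cells at once, a copy of
\[\cC(-,c)^\op\otimes[1]\to\cC(-,c)^\op\otimes E_{\mathrm{adj}}\qquad\text{or}\qquad\cC(-,c)^\op\otimes\Sigma[1]\to\cC(-,c)^\op\otimes\Sigma\mathbb I,\]
respectively. This is functorial in $X$. Every map of marked diagrams $X\to F^\natural$ extends along $\lambda$, by choosing adjoint equivalence data in $F$.
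\end{constr}

\begin{prop}\label{loc}
The map $\lambda\colon X\to(\Lambda X)^\natural$ is a weak equivalence of marked diagrams. In particular, $\Lambda$ sends weak equivalences to levelwise biequivalences.
\end{prop}

\begin{proof}
By construction, $\lambda$ preserves markings. Fix an object $d$, and factor $\lambda_d$ as a trivial cofibration $Xd\to Z^\natural$ followed by a fibration $Z^\natural\to Z'^\natural$, where $Z'=(\Lambda X)d$. By the retract argument, it suffices to show that $\lambda_d$ lifts against the equifibration $Z\to Z'$. Any 2-functor $Z'\to Z$ preserves these markings, so we may work in $\twocat$ and treat one attached cell at a time. Put $K=\cC(d,c)^\op$. By adjunction, we must lift $[1]\to E_{\mathrm{adj}}$ or $\Sigma[1]\to\Sigma\mathbb I$ against
\[q\colon\Ps(K,Z)\to\Ps(K,Z').\]

In the first case we are given a pseudonatural transformation $\theta$ in $\Ps(K,Z)$. Its components are the images of the marked morphisms $r^*u$, where $u$ is the marked morphism of $Xc$ in question. They are equivalences, so $\theta$ extends to an adjoint equivalence in $\Ps(K,Z)$. The image of this adjoint equivalence differs from the prescribed one on $q\theta$ by a unique compatible isomorphism between the two inverses. The 2-functor $q$ is locally an isofibration, since invertible modifications can be lifted componentwise. Lifting this isomorphism, and transporting the unit and counit along it, solves the problem.

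In the second case we are given a modification whose components are images of marked 2-cells. It is therefore invertible, and its inverse solves the problem.
\end{proof}

\subsection{The equivalence for Gray-functors}

\begin{proof}[Proof of Theorem~\ref{C}]
We show that $S=\Lambda L\colon\Fib\to\cD$ is a homotopy inverse of $\Gr$. For $P\in\Fib$, there is a 2-functor $\cP\to\Gr LP$ over $\cC$ given by
\begin{equation}\label{unit}
x\mapsto(Px,(x,\id)),\qquad u\mapsto(Pu,(u,\id)),\qquad\sigma\mapsto(P\sigma,\sigma).
\end{equation}
Let $\eta\colon\cP\to\Gr SP$ be its composite with $\Gr\lambda$. If $u$ or $\sigma$ is cartesian, then $(u,\id)$ or $\sigma$ is marked in $LP$, and so becomes an equivalence or an invertible 2-cell in $SP$. Hence $\eta$ preserves markings, and it is natural in $P$. On the fibre over $c$ it is the composite
\[\cP_c^\natural\xrightarrow{\ i\ }c\downarrow P\xrightarrow{\ \lambda_c\ }(SP)(c)^\natural.\]
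By Propositions~\ref{slice} and~\ref{loc}, this is a weak equivalence between fibrant objects, hence a biequivalence. So $\eta$ is a weak equivalence by Lemma~\ref{fibrewise}. Since $\Gr$ reflects weak equivalences, it follows that $S$ preserves them.

For the other composite, Propositions~\ref{span} and~\ref{loc} give natural weak equivalences
\[S\Gr F\xleftarrow{\ \Lambda\pi\ }\Lambda TF\xrightarrow{\ \Lambda\varepsilon\ }\Lambda(F^\natural)\xleftarrow{\ \lambda\ }F.\]
Thus $\Gr\colon\cD\to\Fib$ is a homotopy equivalence, and so is the inclusion of $\Fib$ in $\mslice$.
\end{proof}

\subsection{Strict 2-functors}

It remains to decide when the constraints of a diagram can be collapsed.

\begin{defn}
For a diagram $H$, let $N$ be the least collection of 2-cells in the 2-categories $Hc$ that contains the identities and the constraints $\alpha^*_v$, and is closed under inverses, vertical composition, whiskering and the $r^*$. We call $H$ \emph{thin} if $N$ contains at most one 2-cell from any given morphism to another.
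\end{defn}

Strict diagrams are thin. Maps of diagrams send $N$ into $N$, so a diagram with a weak equivalence to a thin diagram is itself thin.

If $H$ is thin, let $H/N$ be obtained by identifying morphisms joined by a 2-cell of $N$, and identifying 2-cells that differ by vertical composition with 2-cells of $N$. The closure properties of $N$ show that horizontal composition and the $r^*$ descend to the quotient. The constraints become identities, so $H/N$ is a strict diagram. By thinness, $H\to H/N$ is locally fully faithful, hence a weak equivalence. This construction is functorial in thin $H$ and leaves strict diagrams unchanged.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $F$ be strict. Composing $\varepsilon$ with the section of Proposition~\ref{span} gives a natural weak equivalence $e\colon L\Gr F\to F^\natural$. The identity of $F^\natural$ extends along $\lambda$ to a weak equivalence $\Lambda(F^\natural)\to F$. Hence $\Lambda(F^\natural)$ is thin, and so is $S\Gr F$, which maps to it by $\Lambda e$.

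Let $\Fib'\subseteq\Fib$ be the full subcategory of objects weakly equivalent to $\Gr F$ for some strict $F$. Choose a functorial cofibrant replacement with trivial fibrations $P^\cof\to P$. For $P\in\Fib'$ there is a weak equivalence $P^\cof\to\Gr F$ with $F$ strict, so $S(P^\cof)$ is thin. We can therefore define
\[S'\colon\Fib'\to\cD^\str,\qquad S'P=S(P^\cof)/N.\]
This functor preserves weak equivalences, and there are natural weak equivalences
\[P\longleftarrow P^\cof\longrightarrow\Gr S'P,\qquad\qquad S'\Gr F\longrightarrow(S\Gr F)/N\longrightarrow\Lambda(F^\natural)/N\longleftarrow F.\]
So $\Gr\colon\cD^\str\to\Fib'$ is a homotopy equivalence.

By fibrant replacement, $\Fib'$ is homotopy equivalent to the full subcategory $\cM'\subseteq\mslice$ of all objects weakly equivalent to one in $\Fib'$. In a model category, and in any full subcategory closed under weak equivalences, the derived mapping space from $X$ to $Y$ is the nerve of the category of zigzags $X\xleftarrow{\sim}\bullet\to\bullet\xleftarrow{\sim}Y$ \cite{DK1,DK2,BK}. For $X,Y\in\cM'$, every such zigzag lies in $\cM'$. This proves full faithfulness.

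If $\cC$ is a category, then $\cD^\str=\cD$ and Theorem~\ref{C} applies. If $\cC$ is a 2-groupoid and $P\in\Fib$, then by (F1) the cartesian cells of $\cP$ are its equivalences and invertible 2-cells. The marked cells of $c\downarrow P$ are then its equivalences and invertible 2-cells, so $c\downarrow P$ is fibrant. By Proposition~\ref{slice}, the inclusion $i$ is a biequivalence. By Lemma~\ref{fibrewise}, the map \eqref{unit} is then a weak equivalence from $P$ to the Grothendieck construction of the strict diagram $LP$. Hence $\Fib'=\Fib$.
\end{proof}

The proof also describes the essential image for arbitrary $\cC$: a cart-marked 2-fibration $P$ has a strict model if and only if the diagram $S(P^\cof)$ is thin.

\end{document}
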